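# Two short constructions of non-Galvin ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou, Garti and Shelah proved that, consistently, a κ-complete ultrafilter on a measurable cardinal κ can extend the club filter and fail the Galvin property. We prove this in a few lines, by shrinking every club and applying the pigeonhole principle. The proof uses no forcing, trees, elementary embeddings, diamond sequences or independent families. Separately, we give a short forcing proof from the optimal hypothesis of one measurable cardinal.

## 1. Introduction

For an ultrafilter $U$ on $\kappa$, the statement $\mathrm{Gal}(U,\kappa,\mu)$ says that for every sequence $\langle A_\xi:\xi<\mu\rangle$ of members of $U$ there is $I\in[\mu]^\kappa$ with $\bigcap_{\xi\in I}A_\xi\in U$. Galvin showed that normal ultrafilters satisfy $\mathrm{Gal}(U,\kappa,\kappa^+)$ [1]. The main theorem of [5] (Corollary 3.6 there) is the following.

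**Theorem (Benhamou–Garti–Shelah).** *Relative to a supercompact cardinal, it is consistent that a measurable cardinal $\kappa$ carries a $\kappa$-complete ultrafilter $U$ which extends the club filter and fails $\mathrm{Gal}(U,\kappa,\kappa^+)$.*

Their ultrafilter also concentrates on the ordinals of cofinality $\omega$. It is obtained by forcing a Kurepa tree that is slim on a stationary set.

A regular uncountable $\kappa$ is *$\kappa$-compact* if every proper $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. Supercompact and strongly compact cardinals have this property. It implies that $\kappa$ is measurable, hence inaccessible.

### Previous improvements

- Benhamou and Gitik [6] reduced the hypothesis to one measurable cardinal. They iterate Cohen forcing up to and including $\kappa$, alter the generic filters over the ultrapowers, and prove that the altered filters remain generic.
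- Benhamou, Garti, Gitik and Poveda [4] obtained concentration on singular ordinals from $o(\kappa)=2$, which is optimal for that conclusion.
- Benhamou [2] showed that a supercompact cardinal carries a non-Galvin ultrafilter outright.
- Benhamou and Dobrinen [3] gave the simplest proof I know of. On any $\kappa$-compact cardinal they obtain an ultrafilter that extends the club filter and fails $\mathrm{Gal}(U,\kappa,2^\kappa)$. Before the final extension to an ultrafilter, their proof needs three ingredients:
  1. $\diamondsuit_\kappa$ holds at a measurable cardinal.
  2. $\diamondsuit_\kappa$ yields a normal $\kappa$-independent family, by a construction of Hayut.
  3. Isbell's construction [11], which adjoins the complements of all $\kappa$-fold intersections from the family, gives a proper filter.
- Benhamou and Goldberg [7] weakened $\kappa$-compactness, using "thin" diamond principles. Their ZFC result does not include the club filter.

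### What is new

The contribution of this note is the proofs of the following two theorems. They are independent of each other.

**Theorem 1.** *Let $\kappa$ be $\kappa$-compact and let $S\subseteq\kappa$ be stationary. There is a $\kappa$-complete ultrafilter $U$ on $\kappa$ which contains $S$ and every club and fails $\mathrm{Gal}(U,\kappa,2^\kappa)$. In particular it fails $\mathrm{Gal}(U,\kappa,\kappa^+)$.*

The case $S=\kappa$ is the result of [3], and it already implies the Benhamou–Garti–Shelah theorem. The case $S=\{\alpha<\kappa:\operatorname{cf}\alpha=\omega\}$ also recovers their concentration on cofinality $\omega$. Their auxiliary Kurepa tree is neither needed nor constructed here.

Our proof replaces all three ingredients of [3] by one explicit definition. The diamond sequence in [3] and the tree in [5] must anticipate, at a point $\alpha$, subsets of $\alpha$ itself. We let $\alpha$ carry information about another level $\beta_\alpha$, so that a plain enumeration suffices. We also index the witnesses by the clubs themselves. A single family then both puts the clubs into the ultrafilter and refutes the Galvin property.

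**Theorem 2.** *Let $U$ be a normal ultrafilter on a measurable cardinal $\kappa$, and assume $2^\kappa=\kappa^+$. After an Easton product of Cohen forcings below $\kappa$, $U$ extends to a $\kappa$-complete ultrafilter $W$ which contains every club and fails $\mathrm{Gal}(W,\kappa,\kappa^+)$.*

The assumption $2^\kappa=\kappa^+$ can be forced without adding subsets of $\kappa$, so this reproves the consistency result of [6] from one measurable cardinal. Our proof needs no iterated forcing, no forcing at $\kappa$, and no alteration of generic filters.

**Borrowed ideas.** Pairs $(\beta,F)$ with $F\subseteq\mathcal P(\beta)$ go back to Hausdorff [10]. Counting initial segments in a small family is the idea behind the slim trees of [5] and the thin diamonds of [7, 8]. A generic function with stationary fibres is used in [4]. In Theorem 2, the lifting method is that of Kunen and Paris [13], and the use of the second ultrapower follows [6].

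## 2. Proof of Theorem 1

Call a pair $(\beta,F)$ *thin* if $\beta<\kappa$, $F\subseteq\mathcal P(\beta)$ and $|F|<|\beta|$. Since $\kappa$ is inaccessible, there are $\kappa$ thin pairs. Label each $\alpha\in S$ with a thin pair $(\beta_\alpha,F_\alpha)$ so that every thin pair labels a stationary set.

For $S=\kappa$ this is immediate. Match the thin pairs with the infinite regular cardinals below $\kappa$, label each limit ordinal according to its cofinality, and label the other ordinals arbitrarily. For general $S$, use Solovay's theorem that a stationary subset of a regular uncountable $\kappa$ splits into $\kappa$ stationary sets [12, Theorem 8.10].

Shrink each club $C\subseteq\kappa$ to
$$A_C=\{\alpha\in S\cap C:\ \beta_\alpha\in C\ \text{ and }\ C\cap\beta_\alpha\in F_\alpha\}.$$

**(a) If $\mathcal C$ is a family of fewer than $\kappa$ clubs, then $\bigcap_{C\in\mathcal C}A_C\neq\emptyset$.**

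The set $E=\bigcap\mathcal C$ is a club. Choose $\beta\in E$ with $|\beta|>|\mathcal C|$. The pair $(\beta,\{C\cap\beta:C\in\mathcal C\})$ is thin, so it labels some $\alpha\in S\cap E$. This $\alpha$ lies in $A_C$ for every $C\in\mathcal C$.

**(b) If $C_\xi$ $(\xi<\kappa)$ are distinct clubs, then $\bigcap_{\xi<\kappa}A_{C_\xi}$ is disjoint from $A_D$ for some club $D$.**

Let $D$ be the club of all $\beta<\kappa$ such that $\min(C_\xi\mathbin{\triangle}C_\eta)<\beta$ whenever $\xi<\eta<\beta$. Suppose that $\alpha$ lies in $A_D$ and in every $A_{C_\xi}$. Then $\beta_\alpha\in D$, so the sets $C_\xi\cap\beta_\alpha$ for $\xi<\beta_\alpha$ are distinct. They all belong to $F_\alpha$, contradicting $|F_\alpha|<|\beta_\alpha|$.

By (a), the sets $A_C$ generate a proper $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $U$. Since $A_C\subseteq S\cap C$, the ultrafilter contains $S$ and every club. There are $2^\kappa$ clubs, so by (b) the family $\langle A_C: C\text{ club}\rangle$ refutes $\mathrm{Gal}(U,\kappa,2^\kappa)$. ∎

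This completes the proof of the Benhamou–Garti–Shelah theorem. The next section is needed only to lower the large cardinal hypothesis.

## 3. Proof of Theorem 2

For inaccessible $\alpha$, let $\mathbb Q_\alpha$ consist of the partial functions from $\mathcal P(\alpha)$ to $2$ of size at most $\alpha$, ordered by reverse inclusion. Let $\mathbb P$ be the Easton product of the $\mathbb Q_\alpha$ for inaccessible $\alpha<\kappa$. Thus supports are bounded below every inaccessible $\gamma\le\kappa$.

Let $G\subseteq\mathbb P$ be generic over $V$, and let $g_\alpha:\mathcal P(\alpha)^V\to2$ be the generic function at coordinate $\alpha$. Our witnesses will be among the sets
$$B_X=\{\alpha<\kappa:\ \alpha\text{ is inaccessible in }V\text{ and }g_\alpha(X\cap\alpha)=1\},\qquad X\in\mathcal P(\kappa)^V.$$

### Standard facts

See [9, 12] for background on the following.

We have $\mathbb P\subseteq V_\kappa$, and $\mathbb P$ is $\kappa$-c.c. because $\kappa$ is Mahlo. Hence $\kappa$ and $\kappa^+$ remain regular, and every club of $\kappa$ in $V[G]$ contains a club from $V$.

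Let $i:V\to N$ be the ultrapower by $U$, and put $\lambda=i(\kappa)$. Let $k:N\to M$ be the ultrapower of $N$ by $i(U)$, and put $j=k\circ i$. Then:

- $k$ has critical point $\lambda$, and $\lambda\in j(A)$ for every $A\in U$.
- $N$ and $M$ have the same $V_{\lambda+1}$. So $\lambda$ is inaccessible in $M$, and the two models compute the same $\mathbb Q_\lambda$.
- $j$ is the ultrapower by $U\times U$. So $M$ is closed under $\kappa$-sequences and, counted in $V$, has at most $(2^\kappa)^\kappa=\kappa^+$ subsets of $j(\mathbb P)$.

Write $j(\mathbb P)=\mathbb P\times\mathbb R$, where $\mathbb R$ is the part on the coordinates $\geq\kappa$. The coordinatewise union of a chain of at most $\kappa$ conditions of $\mathbb R$ is again a condition. This holds in $M$, and hence in $V$. List the dense subsets of $\mathbb R$ that belong to $M$ as $\langle D_\nu:\nu<\kappa^+\rangle$.

For $r\in\mathbb R$, the domain of $r(\lambda)$ is represented in $N$ by a function $\alpha\mapsto d_\alpha\in[\mathcal P(\kappa)]^{\le\kappa}$. It is therefore contained in $i(Z)$ for some $Z\in[\mathcal P(\kappa)]^{\le\kappa}$, for instance $Z=\bigcup_\alpha d_\alpha$. For any such $Z$ we may *pad* $r$, extending $r(\lambda)$ by zeros to the domain $i(Z)$. The result is a condition, because $i(Z)$ has size at most $\lambda$ in $N$.

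### A generic filter for $\mathbb R$

In $V$ we build, for $\nu<\kappa^+$, decreasing conditions $r_\nu\in\mathbb R$, increasing sets $Z_\nu\in[\mathcal P(\kappa)]^{\le\kappa}$ with $\operatorname{dom}r_\nu(\lambda)=i(Z_\nu)$, and sets $X_\nu\in Z_{\nu+1}\setminus Z_\nu$. Begin with the trivial condition and $Z_0=\emptyset$.

- Given $r_\nu$ and $Z_\nu$, choose $X_\nu\in\mathcal P(\kappa)\setminus Z_\nu$. Extend $r_\nu(\lambda)$ by giving $i(X_\nu)$ the value $1$. Extend the resulting condition into $D_\nu$, and then pad it to obtain $r_{\nu+1}$ and $Z_{\nu+1}$.
- At a limit $\nu$, put $Z_\nu=\bigcup_{\mu<\nu}Z_\mu$. Take the union of the earlier conditions and pad it to $i(Z_\nu)$.

The $r_\nu$ generate an $M$-generic filter $H\subseteq\mathbb R$ with $H\in V$. Its function at coordinate $\lambda$ is $h=\bigcup_\nu r_\nu(\lambda)$, and
$$h(i(X_\nu))=1\quad\text{for every }\nu<\kappa^+,\tag{1}$$
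$$h(y)=0\quad\text{if $\nu$ is a limit and }y\in i(Z_\nu)\setminus\bigcup_{\mu<\nu}i(Z_\mu).\tag{2}$$

### The ultrafilter

Since $M[H]\subseteq V$, the product lemma shows that $K=G\times H$ is $M$-generic for $j(\mathbb P)$. The part of $j(\mathbb P)$ below $\lambda$ is $i(\mathbb P)$, which has the same subsets in $M$ and $N$. So $K'=K\cap i(\mathbb P)$ is $N$-generic.

The map $i$ fixes $G$ pointwise, $k$ fixes $K'$ pointwise, and $G\subseteq K'\subseteq K$. Hence both maps lift, in $V[G]$, to elementary embeddings
$$V[G]\xrightarrow{\ i\ }N[K']\xrightarrow{\ k\ }M[K].$$
We still write $j=k\circ i$. In $V[G]$ let
$$W=\{A\subseteq\kappa:\lambda\in j(A)\}.$$
This is a $\kappa$-complete ultrafilter extending $U$. It contains the clubs of $V$, and therefore all clubs.

Let $B$ be the function $X\mapsto B_X$. For $y\in\mathcal P(\lambda)^N$ we have $k(y)\cap\lambda=y$, so
$$\lambda\in j(B)_{k(y)}\iff h(y)=1.\tag{3}$$
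By (1) and (3), $B_{X_\nu}\in W$ for every $\nu<\kappa^+$.

### Failure of the Galvin property

Let $I\in V[G]$ be a subset of $\kappa^+$ of size $\kappa$. List its first $\kappa$ elements increasingly as $\langle\mu_\xi:\xi<\kappa\rangle$, and let $\nu<\kappa^+$ be their supremum. Put $f(\xi)=X_{\mu_\xi}$ and $y=i(f)(\kappa)$.

All values of $f$ lie in $Z_\nu$, so $y\in i(Z_\nu)$. For each $\mu<\nu$ we have $f(\xi)\notin Z_\mu$ for all sufficiently large $\xi<\kappa$, so $y\notin i(Z_\mu)$. Thus $h(y)=0$ by (2). Since $k(y)=j(f)(\kappa)$, (3) gives
$$\lambda\notin j(B)_{j(f)(\kappa)}\supseteq j\Big(\bigcap_{\xi<\kappa}B_{f(\xi)}\Big).$$
Hence $\bigcap_{\mu\in I}B_{X_\mu}\notin W$. So $\langle B_{X_\mu}:\mu<\kappa^+\rangle$ refutes $\mathrm{Gal}(W,\kappa,\kappa^+)$. ∎

## References

1. J. E. Baumgartner, A. Hajnal and A. Máté, *Weak saturation properties of ideals*, in: Infinite and Finite Sets I, Colloq. Math. Soc. János Bolyai 10 (1975), 137–158.
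2. T. Benhamou, *Saturation properties of ultrafilters in canonical inner models*, arXiv:2212.14096.
3. T. Benhamou and N. Dobrinen, *Cofinal types of ultrafilters over measurable cardinals*, J. Symbolic Logic 90 (2025), 1801–1835; arXiv:2304.07214.
4. T. Benhamou, S. Garti, M. Gitik and A. Poveda, *Non-Galvin filters*, arXiv:2211.00116.
5. T. Benhamou, S. Garti and S. Shelah, *Kurepa trees and the failure of the Galvin property*, Proc. Amer. Math. Soc. 151 (2023), 1301–1309; arXiv:2111.11823.
6. T. Benhamou and M. Gitik, *On Cohen and Prikry forcing notions*, arXiv:2204.02860.
7. T. Benhamou and G. Goldberg, *The Galvin property under the Ultrapower Axiom*, Canad. J. Math. 77 (2025); arXiv:2306.15078.
8. T. Benhamou and F. Wu, *Diamond principles and Tukey-top ultrafilters on a countable set*, Topology Appl. 381 (2026), 109739.
9. J. Cummings, *Iterated forcing and elementary embeddings*, in: Handbook of Set Theory, Springer, 2010, 775–883.
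10. F. Hausdorff, *Über zwei Sätze von G. Fichtenholz und L. Kantorovitch*, Studia Math. 6 (1936), 18–19.
11. J. R. Isbell, *The category of cofinal types. II*, Trans. Amer. Math. Soc. 116 (1965), 394–416.
12. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
13. K. Kunen and J. B. Paris, *Boolean extensions and measurable cardinals*, Ann. Math. Logic 2 (1971), 359–377.
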